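# An elementary proof, and a correction, of the Mezzadri–Mo asymptotics for a singular GUE average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mezzadri and Mo used Riemann–Hilbert analysis to derive an asymptotic formula for the GUE average of $\prod_j\exp(-z^2/2x_j^2+t/x_j)$ in the range $c_1N^{-1/2}<z<c_2N^{1/4}$. We show that the formula is false as stated: already for fixed $z$ and $t=0$ it lacks a factor of order $N^{-1/36}$. We prove the corrected formula, with relative error $o(1)$ throughout the same range of $z$, for $t=o(z)$. We also determine the further factor that appears when $t$ and $z$ are fixed. The proof uses integration by parts, a discrete maximum principle, and a comparison of power series with nonnegative coefficients.

## 1. Introduction

Let $x_1,\dots,x_N$ have joint density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_je^{-x_j^2/2}$. For $z>0$ and real $t$, put

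$$E_N(z,t)=\mathbb E_{\rm GUE}\prod_{j=1}^N\exp\Big(-\frac{z^2}{2x_j^2}+\frac t{x_j}\Big),\qquad B_N=E_N(N^{-1/2},0).$$

This average was introduced by Berry and Shukla. The main theorem of Mezzadri and Mo [MM, Theorem 1.1] asserts that, in the range

$$c_1N^{-1/2}<z<c_2N^{1/4},\tag{1}$$

one has $E_N(z,t)=M_N(z,t)(1+o(1))$, where

$$M_N(z,t)=B_N\exp\Big(\frac{z^2}4-\frac9{2^{10/3}}\big(N^{2/3}z^{4/3}-1\big)+\frac{t^2N^{1/3}}{2^{5/3}z^{4/3}}\Big).$$

**This assertion is false as printed.** We disprove it, and prove the correct statement at the same precision and in the same range of $z$.

### Results

Throughout, we write

$$\sigma=(Nz^2/4)^{1/3},\qquad \theta=t/z.$$

Then $9\cdot2^{-10/3}N^{2/3}z^{4/3}=\frac94\sigma^2$, and the last term in the exponent of $M_N$ is $\frac12\sigma\theta^2$. Condition (1) says that $\sigma$ is bounded away from zero and $\sigma^2=O(N)$.

**Theorem 1.** There are a constant $K>0$ and a continuous function $\Lambda:(0,\infty)\to(0,\infty)$ with

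$$\Lambda(1)=1,\qquad \Lambda(s)=Ks^{-1/18}\big(1+O(s^{-2/3})\big)\quad(s\to\infty),$$

such that for all $c_1,c_2>0$ the following hold as $N\to\infty$, uniformly in the range (1).

**(a)** $E_N(z,0)=M_N(z,0)\,\Lambda(z\sqrt N)\,e^{-3\sigma^4/(8N^2)}\,(1+o(1))$.

**(b)** There is $\delta=\delta(c_1,c_2)>0$ such that, for $\theta^2\le\delta\sigma$,

$$\frac{E_N(z,t)}{E_N(z,0)}=\exp\Big(\frac{t^2N^{1/3}}{2^{5/3}z^{4/3}}+O(\theta^2+\theta^4)\Big).$$

**(c)** For each fixed $m$, the coefficient of $t^{2m}$ in $E_N(z,t)$ is

$$E_N(z,0)\,\frac{N^{m/3}}{2^{5m/3}\,m!\,z^{4m/3}}\,\big(1+O_m(1/\sigma)\big).$$

Parts (a) and (b) give the corrected main theorem. Throughout (1), for $t=o(z)$,

$$\boxed{E_N(z,t)=M_N(z,t)\;\Lambda(z\sqrt N)\;e^{-3\sigma^4/(8N^2)}\;(1+o(1)).}\tag{2}$$

The factor $e^{-3\sigma^4/(8N^2)}$ matters only when $z$ is of order $N^{1/4}$. Parts (a) and (c) give the corrected form of [MM, Corollary 1.1].

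No range of $t$ is stated in [MM]. The proof there takes $t$ arbitrarily small, and its error terms grow exponentially in $|\theta|\sqrt\sigma$. Formula (2) covers every fixed $t$ when $z\to\infty$. The next result covers fixed $z$, and shows that the hypothesis $t=o(z)$ in (2) cannot be weakened to $t=O(z)$.

**Theorem 2.** If $z\sqrt N\to\infty$, $z=o(N^{1/4})$ and $\theta$ is bounded, then

$$\frac{E_N(z,t)}{E_N(z,0)}=\exp\Big(\frac{\sigma\theta^2}2+\frac{\theta^4}{108}+o(1)\Big).$$

In particular, for fixed $z>0$ and $t$,

$$\frac{E_N(z,t)}{M_N(z,t)}\sim K\,(Nz^2)^{-1/36}\,e^{t^4/(108z^4)}\longrightarrow0.$$

This disproves the printed statement. The ratio depends on $z$, so no other choice of $B_N$ would repair it. The missing power comes from a term $-1/(18z)$ in $\partial_z\log E_N(z,0)$, which is absent from [MM, §6].

We do not evaluate $K$, just as [MM] do not evaluate $B_N$. We show that $B_N$ converges, so for $z\sqrt N\to\infty$ formula (2) contains a single unevaluated absolute constant.

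### Previous work and what is new

The argument of [MM] is a Deift–Zhou steepest descent analysis. It uses a two-cut equilibrium measure, an outer parametrix built from elliptic theta functions, Airy parametrices in shrinking discs, and the degeneration of the elliptic curve.

Brightmore, Mezzadri and Mo [BMM] treated $z,t=O(N^{-1/2})$ by Riemann–Hilbert methods. They found a Painlevé III limit, and observed that the formula of [MM] ceases to hold when $z\sqrt N$ stays bounded.

At $t=0$ the problem is related to the weight $x^\alpha e^{-x-s/x}$ of Chen and Its [CI], with $\alpha=\pm\frac12$. For $\alpha>0$ and bounded $s$, Xu, Dai and Zhao [XDZ] used steepest descent to find the logarithm of the normalized $n\times n$ Hankel determinant, with relative error $O(n^{-1/3})$. Coulomb-fluid expansions for fixed $s$ appear in [MW].

Min, Lyu and Chen [MLC] used Coulomb-fluid expansions of M. Chen and Y. Chen to expand the double scaling limit of $E_N(z,0)$. Their expansion already contains the logarithmic term corresponding to our factor $s^{-1/18}$.

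What is new here is the elementary proof. To my knowledge, the uniform formula (2), the error bound in (b), and Theorem 2 are also new. The proof has three steps.

1. Substitute $y=z/x$. The recurrence coefficients of the new weight satisfy one scalar equation (§2).
2. Solve that equation approximately by a quadratic polynomial. Positivity and a maximum principle bound the error (§3), and this gives the dependence on $z$ (§4).
3. Observe that the Taylor coefficients in $t$ increase with the recurrence coefficients, and are explicit when the latter are quadratic in the index. Comparison gives the dependence on $t$ (§5).

Several ingredients have precedents. Using a recurrence together with positivity goes back to Freud [F], and contraction arguments for such recurrences to Lew and Quarles [LQ]. Analogues of Lemma 3 for the original weight appear in [MLC]. Fluctuations of linear statistics are studied through recurrence coefficients and lattice paths in [BD, L, H]. Lemma 6 is a computation with Kerov's operators [O].

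We prove everything we need from these ideas. Apart from the basic algebra of orthogonal polynomials, the only result we quote is the classical sine-process limit of the unperturbed GUE. It is used only for bounded $z\sqrt N$, where it supplies the constant of integration.

**Conventions.** From now on $z$ satisfies (1), and $N$ is so large that $\sigma\le N/16$. Constants may depend on $c_1$ and $c_2$.

## 2. Inversion and a recurrence

Substitute $y_j=z/x_j$. Let $\mathbb E$ denote expectation for the probability density proportional to $\prod_{i<j}(y_i-y_j)^2\prod_jW(y_j)$, where

$$W(y)=y^{-2N}\exp\Big(-\frac{y^2}2-\frac{z^2}{2y^2}\Big).$$

The factor $y^{-2N}$ comes from the Vandermonde determinant and the Jacobian. We have

$$\frac{E_N(z,t)}{E_N(z,0)}=\mathbb E\,e^{\theta\sum y_j},\qquad -z\,\partial_z\log E_N(z,0)=\mathbb E\sum y_j^2.\tag{3}$$

For the second identity, differentiate before substituting.

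Write $\langle f\rangle=\int_{\mathbb R}fW\,dy$. Let $p_n$ be the orthonormal polynomials for $W$, with positive leading coefficients. Since $W$ is even, $p_n$ has the parity of $n$, and

$$yp_n=a_{n+1}p_{n+1}+a_np_{n-1},\qquad a_0=0,\quad a_n>0\ \ (n\ge1).$$

Put $r_n=a_n^2+N-n$ and $\omega_n=(1-(-1)^n)/2$.

**Lemma 3.** We have $r_n+r_{n+1}>0$ for $n\ge0$. Moreover,

$$a_n^2\,(r_n+r_{n+1})(r_n+r_{n-1})=z^2\big(N-(-1)^nr_n\big)\qquad(n\ge1),\tag{4}$$

$$\mathbb E\sum y_j^2=r_N(r_{N-1}+r_N+r_{N+1})-z^2\omega_N.\tag{5}$$

*Proof.* The weight vanishes to infinite order at $0$. Integration by parts therefore gives, for every polynomial $f$,

$$\langle f'\rangle=\big\langle(y+2Ny^{-1}-z^2y^{-3})f\big\rangle.\tag{6}$$

Dividing the odd member of $\{p_n,p_{n-1}\}$ by $y$ and using orthogonality shows that $a_n\langle p_np_{n-1}/y\rangle=\omega_n$. Taking $f=yp_n^2$ and then $f=a_np_np_{n-1}$ in (6), the left sides are $2n+1$ and $n$. We obtain

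$$z^2\langle p_n^2/y^2\rangle=r_n+r_{n+1},\qquad z^2a_n\langle p_np_{n-1}/y^3\rangle=r_n-(-1)^nN.\tag{7}$$

The first identity gives the positivity.

Let $P$ be the even member and $Q$ the odd member of $\{p_n,p_{n-1}\}$. By orthogonality to polynomials of lower degree,

$$\langle P^2/y^2\rangle=P(0)\langle P/y^2\rangle,\qquad \langle Q^2/y^2\rangle=Q'(0)\langle Q/y\rangle,\qquad \langle PQ/y^3\rangle=Q'(0)\langle P/y^2\rangle.$$

Integrating the Christoffel–Darboux formula

$$a_n\frac{p_n(y)p_{n-1}(0)-p_{n-1}(y)p_n(0)}y=\sum_{j<n}p_j(y)p_j(0)$$

against $W$ gives $a_nP(0)\langle Q/y\rangle=-(-1)^n$. Hence

$$a_n^2\langle P^2/y^2\rangle\langle Q^2/y^2\rangle=-(-1)^na_n\langle PQ/y^3\rangle.$$

By (7), this is (4).

Finally, take $f=a_Ny^2p_Np_{N-1}$. The one-point density of the $y_j$ is $\Pi W$, where

$$\Pi=\sum_{j<N}p_j^2=a_N(p_N'p_{N-1}-p_Np_{N-1}').$$

Since $f'=y^2\Pi+2a_Np_N(yp_{N-1}+y^2p_{N-1}')$, the left side of (6) is $\mathbb E\sum y_j^2+2Na_N^2$. The right side is

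$$a_N^2(a_{N-1}^2+a_N^2+a_{N+1}^2)+2Na_N^2-z^2\omega_N.$$

This proves (5). ∎

## 3. Solving the recurrence

For $k\ge-N$, put

$$h=\frac1\sigma,\qquad u_k=\frac{r_{N+k}}\sigma,\qquad e_k=(-1)^{N+k}\frac\sigma N.$$

Then $|e_k|\le1/16$, and $e_k=O(h)$ by (1). Dividing (4) by $4\sigma^3=Nz^2$ gives

$$X_kY_kY_{k-1}=1-e_ku_k\qquad(k>-N),\tag{8}$$

where

$$X_k=u_k+hk=ha_{N+k}^2\ge0,\qquad Y_k=\tfrac12(u_k+u_{k+1})>0.$$

Positivity gives an a priori bound:

$$-hk\le u_k\le\max\{4,\ 2h(|k|+1)\}.\tag{9}$$

The lower bound is $X_k\ge0$, with equality at $k=-N$. For the upper bound, suppose $u_k>2h(|k|+1)$. Then $X_k\ge u_k/2$, and the lower bounds on $u_{k\pm1}$ give $Y_k,Y_{k-1}\ge u_k/4$. Thus $u_k^3/32\le1+u_k/16$, which forces $u_k<4$.

**Lemma 4.** Let $\sigma\ge4$ and $|k|\le\sigma/2$. Write $x=hk$ and $e=e_k$, and define

$$v_k=S-e\Big(1+\frac x3\Big),\qquad S=1-\frac x3+\frac{x^2}9+\frac{e^2}3-\frac{h^2}{36}.$$

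Then $u_k=v_k+O\big(h^3(1+|k|)^3\big)$.

*Proof.* Define $\tilde X_k,\tilde Y_k$ as above, with $v$ in place of $u$.

*The residual.* Replacing $k$ by $k\pm1$ replaces $(x,e)$ by $(x\pm h,-e)$. Therefore

$$\frac{v_k+v_{k\pm1}}2=S+\frac{h^2}{18}\mp\frac h6\Big(1-\frac{2x}3-e\Big).$$

Modulo terms of total degree at least three in $(x,e,h)$, it follows that

$$\tilde Y_k\tilde Y_{k-1}\equiv S^2+\frac{h^2}{12}\equiv1-\frac{2x}3+\frac{x^2}3+\frac{2e^2}3+\frac{h^2}{36}.$$

Multiplying by $\tilde X_k=v_k+x$ gives

$$\tilde X_k\tilde Y_k\tilde Y_{k-1}\equiv1-e+\frac{xe}3+e^2\equiv1-ev_k.$$

So $v$ satisfies (8) with error $O(h^3(1+|k|)^3)$.

*The maximum principle.* Let $L=\lfloor\sigma/2\rfloor$ and $d_k=u_k-v_k$. For $|k|\le L$, (9) gives $|u_k|\le4$ and $X_k\le5$. Also $|v_k-1|\le1/3$, so $\tilde X_k\in(0,2)$.

For $|k|<L$, subtract the equations for $u$ and $v$:

$$(Y_kY_{k-1}+e_k)\,d_k+\tfrac12\tilde X_kY_{k-1}\,(d_k+d_{k+1})+\tfrac12\tilde X_k\tilde Y_k\,(d_k+d_{k-1})=O\big(h^3(1+|k|)^3\big).$$

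By (8), $Y_kY_{k-1}\ge\frac34\cdot\frac15$, so the first coefficient exceeds $1/12$. The other two lie in $(0,4)$. Hence

$$|d_k|\le\tfrac{96}{97}\max\{|d_{k-1}|,|d_{k+1}|\}+Ch^3(1+|k|)^3.$$

Fix $J\ge1$ such that $\rho=\frac{96}{97}(1+1/J)^3<1$, and let

$$T=\max_{|k|\le L}\frac{|d_k|}{(J+|k|)^3}.$$

If the maximum is attained at $|k|=L$, then $T\le6(\sigma/2)^{-3}$. Otherwise $T\le\rho T+Ch^3$. In both cases $T=O(h^3)$. ∎

We record two consequences.

**The logarithmic derivative.** At $k=0$ we have $v_0=S-e_0$ and $v_{-1}+v_0+v_1=3S+e_0+2h^2/9$. Thus

$$u_0(u_{-1}+u_0+u_1)=3-2e_0+e_0^2+\frac{h^2}{18}+O(h^3).$$

Insert this into (3) and (5). Since $2\sigma^2e_0=(-1)^Nz^2/2$, the terms depending on the parity of $N$ cancel, and we obtain

$$-z\,\partial_z\log E_N(z,0)=3\sigma^2-\frac{z^2}2+\frac{\sigma^4}{N^2}+\frac1{18}+O(1/\sigma)\qquad(\sigma\ge4).\tag{10}$$

**The recurrence coefficients.** Put $b_k=a_{N+k}^2=\sigma u_k+k$ for $k\ge-N$, and $b_k=0$ for $k<-N$. For $\sigma\ge4$ and $|k|\le\sigma/2$, Lemma 4 gives

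$$b_k=\sigma+\frac{2k}3+\frac{k^2}{9\sigma}+O\Big(\frac{\sigma^2}N+\frac1\sigma+\frac{|k|^3}{\sigma^2}\Big).\tag{11}$$

If instead $\sigma<4$ or $|k|>\sigma/2$, then (9) gives $0\le b_k\le4\sigma+3|k|+2$, and this bound is $O(1+k^2/\sigma)$. So there is a constant $A\ge1$ such that, throughout (1),

$$\Big|b_k-\sigma-\frac{2k}3\Big|\le A+\frac{Ak^2}\sigma\qquad\text{for all }k\in\mathbb Z.\tag{12}$$

## 4. Dependence on $z$: proof of Theorem 1(a)

Put $s=z\sqrt N$, so that $\sigma=(s/2)^{2/3}$.

**Bounded $s$.** We use the Gaudin–Mehta limit: the point process $\{\sqrt Nx_j\}$ converges in distribution to the determinantal process with kernel $\sin(\xi-\xi')/(\pi(\xi-\xi'))$. This follows from the locally uniform convergence of the correlation kernels [AGZ, §3.5]. For the limit process, define

$$\Phi(s)=\mathbb E_{\rm sine}\prod_\xi e^{-s^2/(2\xi^2)}.$$

The intensity of this process is $1/\pi$, so $\sum\xi^{-2}<\infty$ almost surely. Hence $\Phi$ is positive and continuous.

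The process $\{\sqrt Nx_j\}$ has intensity at most $1$. Indeed, the orthonormal Hermite functions satisfy $2\psi_n'=\sqrt n\,\psi_{n-1}-\sqrt{n+1}\,\psi_{n+1}$. So the GUE one-point density $\sum_{n<N}\psi_n^2$ has derivative $-\sqrt N\psi_N\psi_{N-1}$, and is at most $\sqrt N$ by Cauchy–Schwarz.

For either process, omitting the factors with $|\xi|>R$ therefore changes the expected product by at most $\int_{|\xi|>R}s^2/(2\xi^2)\,d\xi=s^2/R$. The truncated product is a bounded functional that is continuous almost surely for the limit process. Consequently

$$E_N(s/\sqrt N,0)\to\Phi(s),\qquad\text{and in particular }B_N\to\Phi(1).\tag{13}$$

The convergence is locally uniform, because the functions are monotone in $s$ and $\Phi$ is continuous.

**The whole range.** Define

$$G_N(s)=\log E_N(z,0)-\frac{z^2}4+\frac94\sigma^2+\frac{3\sigma^4}{8N^2}+\frac{\log s}{18},\qquad G(s)=\log\Phi(s)+\frac94\sigma^2+\frac{\log s}{18}.$$

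By (13), $G_N\to G$ locally uniformly. Since $z\partial_z\sigma=\frac23\sigma$, equation (10) says that $sG_N'(s)=O(s^{-2/3})$. Thus

$$|G_N(s)-G_N(s_0)|\le Cs_0^{-2/3}\qquad\text{for }\max\{16,c_1\}<s_0\le s<c_2N^{3/4}.$$

Letting $N\to\infty$ gives the same bound for $G$. Hence $G$ has a finite limit at infinity, and $G(s)=G(\infty)+O(s^{-2/3})$.

For $s\ge s_0$ in the range, we also get

$$|G_N(s)-G(s)|\le|G_N(s_0)-G(s_0)|+2Cs_0^{-2/3}.$$

Since $s_0$ can be arbitrarily large, $G_N-G\to0$ uniformly in (1). That is,

$$E_N(z,0)=\Phi(s)\exp\Big(\frac{z^2}4-\frac{3\sigma^4}{8N^2}+o(1)\Big).$$

As $B_N\to\Phi(1)$, this is (a) with

$$\Lambda(s)=\frac{\Phi(s)}{\Phi(1)}\exp\Big(\frac9{2^{10/3}}(s^{4/3}-1)\Big)=s^{-1/18}e^{G(s)-G(1)},\qquad K=e^{G(\infty)-G(1)}.\qquad∎$$

## 5. Dependence on $t$: proof of Theorem 1(b) and (c)

The *content* of the box in row $i$ and column $j$ of a Young diagram is $j-i$. A *walk* is a finite sequence of diagrams that starts and ends at the empty diagram $\varnothing$, and in which each step adds or removes one box.

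Given a real sequence $q=(q_k)_{k\in\mathbb Z}$, give weight $q_k$ to a step that removes a box of content $k$, and weight $1$ to a step that adds a box. The weight of a walk is the product of the weights of its steps. Define the formal power series

$$Z_q(\theta)=\sum_{\ell\ge0}\frac{\theta^\ell}{\ell!}\sum_{\text{walks of length }\ell}\text{weight}.$$

Only even $\ell$ occur. Each coefficient is a polynomial in the $q_k$ with nonnegative coefficients.

**Lemma 5.** $E_N(z,t)/E_N(z,0)=Z_b(\theta)$.

*Proof.* For a diagram $\lambda$ with at most $N$ rows, let

$$\Psi_\lambda=(N!)^{-1/2}\det\big[p_{\lambda_i+N-i}(y_j)\big]_{i,j=1}^N.$$

These functions are orthonormal for $\prod_jW(y_j)\,dy_j$, and $\Psi_\varnothing^2\prod_jW(y_j)$ is the density of $(y_1,\dots,y_N)$.

Multiplying the determinant by $\sum y_j$ amounts to applying the three-term recurrence to one row at a time and summing. Terms with two equal rows vanish. Each remaining term adds or removes one box, and its coefficient is $a_{N+k}$, where $k$ is the content of that box. No rows are reordered, so no signs appear.

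In a walk, each box is added as often as it is removed. Hence $\mathbb E(\sum y_j)^\ell$ is the total $b$-weight of the walks of length $\ell$ that use at most $N$ rows. Every other walk has weight zero, because $b_{-N}=0$. Now expand the exponential in (3), as the Gaussian decay of $W$ permits. ∎

**Lemma 6.** If $q_k=\mu+\gamma k+\kappa k^2$ with $\kappa\ne0$, then

$$Z_q(\theta)=\cos(\sqrt\kappa\,\theta)^{-\mu/\kappa}.$$

For $\kappa<0$, the cosine means $\cosh(\sqrt{|\kappa|}\,\theta)$. In particular, for $|\kappa|\theta^2\le1$ the series converges, and

$$\log Z_q(\theta)=\mu\Big(\frac{\theta^2}2+\frac{\kappa\theta^4}{12}+O(\kappa^2\theta^6)\Big).\tag{14}$$

*Proof.* On formal linear combinations of diagrams, let $U$ add a box in all possible ways. Let $D$ remove a box in all possible ways, with the weights above. Then $Z_q$ is the coefficient of $\varnothing$ in $e^{\theta(U+D)}\varnothing$.

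Adding one box and removing a different one can be done in either order, so $DU-UD$ is diagonal. Its entry at $\lambda$ is the sum of $q$ over the contents of the addable boxes, minus the sum over the removable ones. If $\lambda$ has at most $n$ rows, this equals

$$q_{-n}+\sum_{i=1}^n\big(q_{\lambda_i-i+1}-q_{\lambda_i-i}\big),$$

because the terms for forbidden moves cancel in pairs whenever $\lambda_i=\lambda_{i+1}$.

This expression equals $\mu$ at $\lambda=\varnothing$. Since $q_{k+1}-q_k$ is affine in $k$ with slope $2\kappa$, it equals $\mu+2\kappa|\lambda|$ in general. By induction,

$$DU^\ell\varnothing=\ell\big(\mu+\kappa(\ell-1)\big)U^{\ell-1}\varnothing,\qquad\text{so}\qquad De^{\tau U}\varnothing=(\mu\tau+\kappa\tau^2U)e^{\tau U}\varnothing.$$

It follows that $g(\theta)e^{\tau(\theta)U}\varnothing$ solves $\phi'=(U+D)\phi$, $\phi(0)=\varnothing$, provided that

$$\tau'=1+\kappa\tau^2,\qquad g'=\mu\tau g,\qquad \tau(0)=0,\qquad g(0)=1.$$

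The solution is $\tau=\tan(\sqrt\kappa\,\theta)/\sqrt\kappa$ and $g=\cos(\sqrt\kappa\,\theta)^{-\mu/\kappa}$. By uniqueness of formal power series solutions, $Z_q=g$. ∎

We now compare $b$ with two quadratic sequences. Put $\kappa=A/\sigma$.

*Upper bound.* By (12),

$$0\le b_k\le q_k^+:=\sigma+A+\tfrac23k+\kappa k^2.$$

So $Z_b\le Z_{q^+}$ coefficient by coefficient.

*Lower bound.* If $\sigma\le A$, take $q^-_k=-\kappa k^2$, for which $Z_{q^-}=1$. Otherwise, factor the lower bound in (12) as

$$\sigma-A+\tfrac23k-\kappa k^2=\kappa(R+k)(R'-k),\qquad R,R'>0.$$

Here $\kappa(R+R')=\sqrt{4/9+4\kappa(\sigma-A)}=O(1)$. Set

$$q_k^-=\kappa\,(\lfloor R\rfloor+k)(\lfloor R'\rfloor-k).$$

Then $q_0^-=\sigma+O(1)$, because $0\le RR'-\lfloor R\rfloor\lfloor R'\rfloor\le R+R'$.

The contents of a nonempty diagram form an interval of integers containing $0$. Since $q^-$ vanishes at $-\lfloor R\rfloor$ and $\lfloor R'\rfloor$, a walk of nonzero $q^-$-weight uses only contents strictly between these two values. For such contents, $0\le q_k^-\le b_k$. So $Z_{q^-}\le Z_b$ coefficient by coefficient.

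*Conclusion.* Both comparison sequences have constant term $\sigma+O(1)$ and leading coefficient $\pm A/\sigma$. Recall that $\sigma$ is bounded away from zero. For $\theta^2\le\sigma/A$, (14) gives

$$\log Z_{q^\pm}(\theta)=\tfrac12\sigma\theta^2+O(\theta^2+\theta^4).$$

With Lemma 5, this proves (b), with $\delta=1/A$.

By Lemma 6, each fixed Taylor coefficient of $\log Z_{q^\pm}-\frac12\sigma\theta^2$ is $O(1)$. So the coefficient of $\theta^{2m}$ in $Z_{q^\pm}$, and hence in $Z_b$, is $(\sigma/2)^m/m!+O_m(\sigma^{m-1})$. Substituting $\theta=t/z$ proves (c). The proof of Theorem 1 is complete. ∎

## 6. The quartic term: proof of Theorem 2

Here $\sigma\to\infty$, $\sigma^2/N\to0$, and $\theta$ is bounded. Fix $\varepsilon\in(0,1/9)$ and put

$$b_k^\pm=\sigma\pm\varepsilon+\tfrac23k+\big(\tfrac19\pm\varepsilon\big)\frac{k^2}\sigma.$$

By (11), there is $\eta\in(0,\frac12)$ such that, for large $N$,

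$$0\le b_k^-\le b_k\le b_k^+\qquad(|k|\le\eta\sigma).\tag{15}$$

Call a walk *wide* if it uses a content $k$ with $|k|>\eta\sigma$. We show that wide walks are negligible.

For $|k|\ge\eta\sigma/2$, the three sequences in (15) are $O_\eta(k^2/\sigma)$. So we can fix $\Gamma\ge1$ such that

$$\hat b_k=\sigma+A+\tfrac23k+\Gamma k^2/\sigma$$

is at least $\max\{b_k,|b_k^+|,|b_k^-|\}$ for every $k$, and at least twice this for $|k|\ge\eta\sigma/2$.

A wide walk removes at least $\eta\sigma/2$ boxes whose contents satisfy $|k|\ge\eta\sigma/2$. The total absolute contribution of wide walks to any of $Z_b$, $Z_{b^+}$, $Z_{b^-}$ is therefore at most

$$2^{-\eta\sigma/2}Z_{\hat b}(\theta)=o\big(e^{\sigma\theta^2/2}\big),$$

by (14). Applying (15) to the remaining walks gives

$$e^{-\sigma\theta^2/2}Z_{b^-}-o(1)\le e^{-\sigma\theta^2/2}Z_b\le e^{-\sigma\theta^2/2}Z_{b^+}+o(1).$$

By (14) again,

$$e^{-\sigma\theta^2/2}Z_{b^\pm}=\exp\Big(\pm\frac{\varepsilon\theta^2}2+\Big(\frac19\pm\varepsilon\Big)\frac{\theta^4}{12}+o(1)\Big).$$

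Let $N\to\infty$ and then $\varepsilon\to0$, and apply Lemma 5. ∎
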